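\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Aop}{\mathcal{A}^{\mathrm{opp}}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\cox}{{\mathsf{h}^\vee}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cl}{Cl}
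\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Quantization of conjugacy classes by restriction]
{Quantization of conjugacy classes\\ by restriction to the maximal torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact, simple, simply connected Lie group $G$, Freed, Hopkins and
Teleman identified the twisted equivariant $K$-homology of $G$ with the fusion
ring, and Meinrenken showed that its standard basis consists of the classes of
the pre-quantized conjugacy classes. We give a short proof of both statements.
A filtration by the length of extremal weights shows that the twisted
$K$-homology can be read off on a maximal torus. There the two statements
become Weyl's character formula.
\end{abstract}
\maketitle

\section{Introduction}
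By Weyl's formula, an irreducible character $\chi_\mu$ of a compact, simple,
simply connected Lie group $G$ becomes an alternating sum of exponentials once
it is restricted to a maximal torus $T$ and multiplied by the Weyl denominator.
In this paper we apply the same operation to twisted $K$-homology.

Let $k\ge0$ be an integer, $\cox$ the dual Coxeter number, and $\A\to G$ a
conjugation-equivariant Dixmier-Douady bundle with class
$m=k+\cox\in H^3_G(G)=\Z$. Freed, Hopkins and Teleman \cite{FHT1,FHT2,FHT3}
proved that $K_1^G(G,\A)=0$, and that push-forward along
$\iota\colon\{e\}\to G$ induces an isomorphism from the level $k$ fusion ring,
\begin{equation}\label{eq:fht}
R_k(G)=R(G)/I_k(G)\cong K_0^G(G,\A).
\end{equation}
Suppose that $\xi$ lies in the Weyl alcove and that $\mu=k\xi$ is a weight. The
conjugacy class $\Phi\colon\Co\to G$ of $\exp\xi$ then carries a distinguished
Morita isomorphism $\Cl(T\Co)\simeq\Phi^*\A$, so its fundamental class can be
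pushed forward to $G$. The main theorem of Meinrenken's paper \cite{Mei} says
that this gives the basis element of \eqref{eq:fht} labeled by $\mu$:
\begin{equation}\label{eq:mei}
\Phi_*[\Co]=\iota_*\chi_\mu .
\end{equation}

We prove \eqref{eq:fht} and \eqref{eq:mei} together, over $\Z$ and for all
$k\ge0$ (Theorem \ref{th:main}). Let $\Lambda\subset\Lambda^*\subset\t$ be the
integral and weight lattices, $W$ the Weyl group, and $F=\Lambda^*/m\Lambda$.
By Poincar\'e duality, the group to be computed is the $K$-theory of the
algebra $\sB$ of invariant sections of $\Aop$. Extremal weights parametrize the
irreducible representations of $\sB$ by
\[ (\t\times F)/W. \]
This space consists of one vector space for each level $k$ weight, together
with some closed chambers, which have no $K$-theory. For $\mathrm{SU}(2)$ it is
a union of $k+1$ lines and two half-lines. The spectrum of $\sB$ has a
different, non-Hausdorff topology. However, the two topologies agree on thin
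spherical shells, because the non-extremal weights of a representation are
shorter than the extremal ones. Half-open shells have no $K$-theory either, so
only small balls in the vector spaces contribute. It follows that restriction
to $T$ embeds $K_0^G(G,\A)$ in the group ring $\Z[F]$. Both sides of
\eqref{eq:mei} restrict to $\sum_w\det(w)e^{w(\mu+\rho)}$.

The proofs of \eqref{eq:fht} in \cite{Mei,FHT1} use a spectral sequence over
the alcove; see also Kitchloo-Morava \cite{KM} and Douglas \cite{Dou}. In
\cite{Mei} one constructs compatible central extensions of all centralizers and
a common Hilbert space for them, identifies the differentials with holomorphic
induction, and proves that the resulting complex is acyclic. Formula
\eqref{eq:mei} is then obtained from the index of a Dirac operator on $G/T$.
The proof of \eqref{eq:fht} in \cite{FHT3}, which covers more general groups,
computes the twisted $K$-theory for the normalizer $N(T)$ and transfers it to
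$G$ by local Dirac induction. None of these steps is needed here. We use four
general facts about $K$-theory, stated in Section \ref{sec:review}, together
with highest weight theory and Weyl's formula. The resolution of $R_k(G)$ found
in \cite{Mei} plays no role, but we include a proof in Appendix \ref{app:res}.

Several of the ideas come from earlier work. The covering $\t\times F\to T$ and
the description of the answer by anti-invariants are due to Freed, Hopkins and
Teleman, and the function by which we filter appears in the square of their
Dirac family \cite{FHT2}. Loizides \cite{Loi} inverted \eqref{eq:fht} by
restricting to a neighborhood of $T$, and suggested that his method could give
an independent proof of injectivity modulo torsion. Our filtration is modeled
on the filtrations by lowest $K$-types that Higson \cite{Hig} and Afgoustidis
\cite{Afg} used for the Connes-Kasparov isomorphism. Closed chambers are
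discarded in the same way by Penington and Plymen \cite{PP}. The Morita
isomorphism of Section \ref{subsec:morita} is Meinrenken's. What appears to be
new is the use of thin shells to compute the $K$-theory of $\sB$, and the
resulting proof of \eqref{eq:fht} and \eqref{eq:mei}.

{\small\tableofcontents}

\section{Review of standard facts}\label{sec:review}

\subsection{Twisted $K$-groups}
For an equivariant Dixmier-Douady bundle $\A\to P$, the groups $K_q^G(P,\A)$
and $K^q_G(P,\A)$ are the equivariant $K$-homology and $K$-theory of the
section algebra $\Gamma_0(P,\A)$. We write $\K(\Hi)$, or just $\K$, for compact
operators. Clifford algebras are complex and are identified with their
opposites. A \emph{module} over a fiber $\A_p\otimes\Cl(V)$ is a $\Z_2$-graded
Hilbert space representation with finitely many irreducible summands. Tensor
products are graded. In (K1)--(K3), $G$ is any compact Lie group and $P$ is a
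$G$-manifold.

\begin{enumerate}
\item[(K1)] {\bf Classification} \cite[Section 6]{AS}. Call a bundle
\emph{stable} if it has the form $\A'\otimes\K(L^2(G)\otimes\ell^2)$. Stable
bundles are classified up to isomorphism by $H^3_G(P)$, and stabilizing does
not change the $K$-groups.

\item[(K2)] {\bf Green-Julg theorem} \cite{Jul}. For stable $\A$, the natural
map $K_q(\Gamma_0(P,\A)^G)\to K^q_G(P,\A)$ is an isomorphism.

\item[(K3)] {\bf Duality and Thom classes} \cite[Section 5]{Kas1},
\cite[Section 4]{Kas2}, \cite[Theorem 3.1]{Tu}. For compact $P$, cap product
with the fundamental class $[P]\in K_0^G(P,\Cl(TP))$ is an isomorphism
\[ K^q_G(P,\Aop\otimes\Cl(TP))\cong K_q^G(P,\A). \]
Let $Q\subset P$ be a closed invariant submanifold with normal bundle $\mathcal
N$. An equivariant bundle $\mathcal M$ of $\A\otimes\Cl(TQ)$-modules gives, by
duality on $Q$, a class in $K_0^G(Q,\A)$. If $\mathcal M$ is a Morita
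isomorphism $\Cl(TQ)\simeq\A|_Q$, this class is the image of $[Q]$. In general,
its push-forward to $P$ is dual to the \emph{Thom class} of $\mathcal M$. This
is the pull-back of $\mathcal M\otimes\Cl(\mathcal N)$ to a tubular
neighborhood, with the odd endomorphism given by graded right Clifford
multiplication by the normal coordinate, extended by zero.

\item[(K4)] {\bf Continuous trace} \cite[4.5.4]{Dix}, \cite[Chapter 5]{RW}. A
separable $C^*$-algebra has continuous trace if its spectrum $Z$ is Hausdorff
and, near each point of $Z$, some element acts by rank one projections. It is
then stably isomorphic to the section algebra of a Dixmier-Douady bundle over
$Z$. If $Z\cong Z_0\times[0,1)$, this bundle is pulled back from $Z_0$. The
section algebra is then a cone, and \emph{the $K$-theory is zero}.
\end{enumerate}

\subsection{The fusion ideal}\label{subsec:fusion}
From now on $G$, $k$ and $m=k+\cox$ are as in the introduction. The basic inner
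product, for which long roots have squared length $2$, identifies $\t^*$ with
$\t$. Then $\Lambda=\ker(\exp|_\t)$ is contained in $\Lambda^*$. Let
$\alpha_1,\ldots,\alpha_l$ be the simple roots, $\alpha_0$ the lowest root, and
$\rho$ the half-sum of the positive roots. The alcove $\Delta$ is defined by
$\la\xi,\alpha_i^\vee\ra+\delta_{i0}\ge0$, and
\begin{equation}\label{eq:rho}
\la\rho,\alpha_i^\vee\ra+\cox\delta_{i0}=1,\qquad i=0,\ldots,l.
\end{equation}
Put $\Lambda^*_k=\Lambda^*\cap k\Delta$. By \eqref{eq:rho}, $\Lambda_k^*+\rho$
is the set of weights in the interior of $m\Delta$. Since $m\Delta$ is a
fundamental domain for the affine reflection group $W\ltimes m\Lambda$, the
action of $W$ on $F=\Lambda^*/m\Lambda$ has two properties: its stabilizers are
generated by reflections, and $\Lambda^*_k+\rho$ is a set of representatives
for its free orbits.

The group $F$ is the character group of $T_m=\exp(\Lambda^*/m)$. Write
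\[ \Sk(\lambda)=\sum_{w\in W}\det(w)\,e^{w\lambda}\in\Z[F]=R(T_m). \]
The fusion ideal $I_k(G)$ consists of the virtual characters vanishing at
$\exp((\mu+\rho)/m)$ for all $\mu\in\Lambda_k^*$. These points represent the
regular $W$-orbits in $T_m$, and the Weyl denominator vanishes exactly at the
singular points. Hence
\begin{equation}\label{eq:ideal}
I_k(G)=\{\chi\in R(G)\mid \chi\cdot\Sk(\rho)=0\text{ in }\Z[F]\}.
\end{equation}

\section{The bundle at level $m$}

\subsection{Invariant sections over $T$}
We may assume that $\A$ is stable. Let $\Hi=L^2(G)\otimes\ell^2$, with
$T$-weight spaces $\Hi_\lambda$. Since $H^3_G(\g)=H^3(BG)=0$, (K1) provides an
equivariant trivialization of $\exp^*\Aop$:
\[ \theta_\xi\colon\Aop_{\exp\xi}\to\K(\Hi),\qquad
\theta_{\Ad_g\xi}(g\cdot a)=g\,\theta_\xi(a)\,g^{-1}\qquad(\xi\in\g). \]
Let $\E_\xi$ be the space $\Hi^*$, regarded as an $\A_{\exp\xi}$-module through
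$\theta_\xi$. The module $\E_0$ identifies $K_0^G(\{e\},\A_e)$ with $R(G)$.

For $\xi\in\t$ and $\eta\in\Lambda$, the automorphism
$\theta_{\xi+\eta}\theta_\xi^{-1}$ is $T$-equivariant. A unitary $U_{\xi,\eta}$
implementing it commutes with $T$ up to a character, so it shifts all weights
by the same $c(\eta)\in\Lambda^*$. By continuity, $c(\eta)$ does not depend on
$\xi$. It is the clutching character of the bundle along the loop
$\exp(s\eta)$. Thus, up to sign,
$c\in\Hom(\Lambda,\Lambda^*)=H^1(T)\otimes H^2(BT)$ is the K\"unneth component
of the class of $\A|_T$. The generator of $H^3_G(G)$ is represented by the
equivariant Cartan $3$-form, whose pull-back to $T$ is
$\zeta\mapsto\pm\la d\xi,\zeta\ra$. Therefore $c(\eta)=\pm m\eta$. We choose
the sign of the generator so that
\begin{equation}\label{eq:level}
U_{\xi,\eta}\,\Hi_\lambda=\Hi_{\lambda+m\eta}.
\end{equation}
This agrees with \cite{Mei}, where $\A$ is modeled on a representation of
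negative level. We will need no other information about $\A$.

Let $X$ be the quotient of $\t\times\Lambda^*$ by the relation
$(\xi,\lambda)\sim(\xi+\eta,\lambda+m\eta)$, $\eta\in\Lambda$. For
$x=[\xi,\lambda]\in X$ put
\[ t(x)=\exp\xi,\qquad \nu(x)=\lambda-m\xi . \]
These two values determine $x$. The map $t\colon X\to T$ is a covering, and
$x\mapsto(\nu(x),\lambda\bmod m\Lambda)$ is a $W$-equivariant homeomorphism
$X\cong\t\times F$.

We have $\K(\Hi)^T=\bigoplus_\lambda\K(\Hi_\lambda)$. So a $T$-invariant
section $b$ of $\Aop|_T$ is the same as its family of blocks
$\theta_\xi(b_{\exp\xi})|_{\Hi_\lambda}$, and by \eqref{eq:level} the blocks
are indexed by the points of $X$. Choosing representatives $\lambda$ for $F$
and identifying each $\Hi_\lambda$ with $\ell^2$, we obtain
\begin{equation}\label{eq:incl}
\sB:=\Gamma(G,\Aop)^G\ \subset\ \Gamma(T,\Aop)^T=C_0(X,\K).
\end{equation}
Restriction is injective because $T$ meets every conjugacy class. We write
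$b(x)$ for the block at $x$. For $w\in W$, the representations $b\mapsto b(x)$
and $b\mapsto b(wx)$ of $\sB$ are unitarily equivalent.

\subsection{The action of a centralizer}
Let $\xi\in\t$, and let $H$ be the centralizer of $t=\exp\xi$. It is connected,
and its Weyl group $W_H$ is the stabilizer of $t$ in $W$. Let $\widetilde H$ be
its universal cover. Since $\pi_1(T)\to\pi_1(H)$ is onto, a representation of
$\widetilde H$ with weights in $\Lambda^*$ descends to $H$.

\begin{lemma}\label{lem:cent}
Under $\theta_\xi$, the action of $H$ on $\Aop_t$ is implemented by a unitary
representation of $\widetilde H$ on $\Hi$ in which $\Hi_\lambda$ has weight
$\lambda-m\xi$. This representation is a sum of finite-dimensional
irreducibles, and every irreducible with weights in $\Lambda^*-m\xi$ occurs.
\end{lemma}

\begin{proof}
The projective action of $H$ on $\Hi$ defines a compact connected central
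extension $\widehat H$, with maximal torus $T\times\mathrm{U}(1)$ acting on
$\Hi_\lambda$ with weight $(\lambda,1)$. Let $g\in N(T)$ represent $w\in W_H$,
and put $\eta=\xi-w\xi\in\Lambda$. The action of $g$ on $\Aop_t$ is implemented
by $U_{w\xi,\eta}\,g$. By \eqref{eq:level}, $w$ therefore acts on the weights
of $\widehat H$ by
\[ (\lambda,1)\mapsto\big(w(\lambda-m\xi)+m\xi,\,1\big). \]
So $(m\xi,1)$ is Weyl invariant, and extends to a character of the Lie algebra
of $\widehat H$. Twisting $\Hi$ by the negative of this character removes the
central weight and gives the required representation of $\widetilde H$.

By stability, this representation has the form $\Hi'\otimes L^2(G)$. Choose an
irreducible $V'\subset\Hi'$. If $V$ is irreducible with weights in
$\Lambda^*-m\xi$, then $V\otimes V'^*$ descends to $H$, so it has a non-zero
equivariant map to $L^2(G)$. Hence $V$ occurs in $V'\otimes L^2(G)$.
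\end{proof}

\subsection{The restriction map}\label{subsec:sigma}
Trivialize $TG$ by left translations. Duality and restriction give a map
\[ \sigma\colon K_q^G(G,\A)\cong K^q_G(G,\Aop\otimes\Cl(\g))
\to K^q_T(T,\Aop\otimes\Cl(\g)). \]
Let $\n$ be the sum of the positive root spaces. Then
$\sS=\wedge\n\otimes\C_{-\rho}$, graded by exterior degree, is a spinor module
for $\Cl(\t^\perp)$ on which $T$ acts through the spin group. The adjoint
action lifts to $G\to\Spin(\g)$. Hence $\sS\otimes\Cl(\t)$ is a $G$-equivariant
Morita equivalence between $\Cl(\g)$ and the algebra $\Cl(\t)$ with trivial
action. By (K2), $\sigma$ becomes the map
\begin{equation}\label{eq:sigma}
K_q(\sB\otimes\Cl(\t))\to K_q(C_0(X,\K)\otimes\Cl(\t))
\end{equation}
induced by \eqref{eq:incl}. By Bott periodicity the target is $0$ for $q=1$,
and is $\Z[F]$ for $q=0$. Here $e^\lambda$ is the Bott class, in the coordinate
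$\xi$, of the component labeled by $\lambda$. The following result is proved in
Section \ref{sec:comp}.

\begin{theorem}\label{th:key}
The group $K_1^G(G,\A)$ is zero. Taking the coefficients of $\sigma$ at the
elements $e^{\mu+\rho}$, $\mu\in\Lambda_k^*$, gives an isomorphism
$K_0^G(G,\A)\to\Z^{\Lambda_k^*}$.
\end{theorem}

To evaluate $\sigma$ we use classes supported at points of $T$. A
$T$-equivariant module over $\A_{\exp\xi}\otimes\Cl(\t^\perp)$ has the form
\[ L=\E_\xi\otimes\sS\otimes V, \]
with $V$ a finite-dimensional graded representation of $T$. Let
$\ch(L)\in\Z[F]$ be the supercharacter of $V$. A rank one projection
$p\in\K(\Hi_\lambda)$ corresponds under (K2) to the module
$p\,\K(\Hi)=\E_\xi\otimes\C_\lambda$. Hence \emph{the Thom class of $L$ for the
inclusion $\{\exp\xi\}\subset T$ equals $\ch(L)$}.

A representative of $w\in W$ transports $L$ to a module $wL$ at $\exp(w\xi)$.
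It takes $\E_\xi$ to $\E_{w\xi}$, and it takes $\sS$ to a spinor module with
the spin action of $T$, that is, to $\sS$ up to parity. The supercharacter of
$\sS$ is a non-zero anti-invariant element of $R(T)$, so the parity changes
exactly when $\det(w)=-1$. Thus
\begin{equation}\label{eq:sign}
\ch(wL)=\det(w)\,w\ch(L).
\end{equation}

\section{Conjugacy classes and their quantization}
Let $\xi\in\Delta$, and let $\Co=G/H$ be the conjugacy class of $t=\exp\xi$.
The $\alpha_i$ with $\la\xi,\alpha_i^\vee\ra+\delta_{i0}=0$ form a system of
simple roots for $H$. Use it to define $\n_H$, $\rho_H$, and the spinor module
$\sS_H=\wedge\n_H\otimes\C_{-\rho_H}$ for $\Cl(\h\cap\t^\perp)$. By Weyl's
denominator formula, $\sS_H^*$ has supercharacter
$\sum_{v\in W_H}\det(v)e^{v\rho_H}$.

\subsection{A restriction formula}
Left translation identifies $T_t\Co$ with $\h^\perp$, and the normal space with
$\h$.\footnote{The identification of $T_t\Co$ with $\h^\perp$ by the orbit map
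differs from this one by a complex scalar on each root plane. Such a change
preserves the $T$-equivariant isomorphism class of a graded Clifford module, so
it does not affect Proposition \ref{prop:restr}.}
Let $M$ be an $H$-equivariant $\A_t\otimes\Cl(\h^\perp)$-module. By (K3), the
bundle $G\times_HM$ defines a class $[\Co,M]\in K_0^G(G,\A)$.

\begin{proposition}\label{prop:restr}
We have
\[ \sigma[\Co,M]=\sum_{w\in W/W_H}\det(w)\,
w\ch(M\otimes\sS_H\otimes\sS_H^*). \]
\end{proposition}

\begin{proof}
The class $[\Co,M]$ is dual to the Thom class of $G\times_HM$ on the tube
consisting of the elements $g\,t\exp(\zeta)\,g^{-1}$, with $\zeta$ in a small
ball in $\h$. Every such $\zeta$ is $H$-conjugate into $\t$, and conjugate
elements of $T$ are $W$-conjugate. So the tube meets $T$ in disjoint balls
around the points $wt$, $w\in W/W_H$. On the ball around $t$, the Thom class is
given by
\[ M\otimes\Cl(\h)=M\otimes\sS_H\otimes\sS_H^*\otimes\Cl(\t), \]
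with $\zeta\in\t$ acting on the last factor. This is the Thom class of
$L=M\otimes\sS_H\otimes\sS_H^*$ for $\{t\}\subset T$, which is $\ch(L)$. By
equivariance the ball around $wt$ contributes $\ch(wL)$. Now apply
\eqref{eq:sign}.
\end{proof}

Taking $\xi=0$ and $M=\E_0\otimes V$, for a representation $V$ of $G$, we get
\begin{equation}\label{eq:iota}
\sigma(\iota_*\chi)=\chi\cdot\Sk(\rho),\qquad\chi\in R(G).
\end{equation}

\subsection{The Morita isomorphism of a pre-quantized class}
\label{subsec:morita}
Suppose that $\Co$ is \emph{pre-quantized at level $k$}, that is,
$\mu=k\xi\in\Lambda^*$. Put
\[ \gamma=\mu+\rho-\rho_H-m\xi=\rho-\rho_H-\cox\xi . \]
By \eqref{eq:rho}, $\gamma$ vanishes on the simple coroots of $H$. Hence it is
$W_H$-invariant and defines a character $\C_\gamma$ of $\widetilde H$.

Let $\sS_\Co$ be the spinor module for $\Cl(\h^\perp)$, graded so that
$\sS_\Co\otimes\sS_H\cong\sS$. The group $\widetilde H$ acts on it through the
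spin group. The module
\begin{equation}\label{eq:M}
\begin{split}
M_\mu&=\E_\xi\otimes\sS_\Co\otimes\C_{\mu+\rho-\rho_H}\\
&=\E_\xi\otimes\Hom_{\Cl(\h\cap\t^\perp)}(\wedge\n_H,\wedge\n)\otimes\C_\mu
\end{split}
\end{equation}
over $\A_t\otimes\Cl(\h^\perp)$ is irreducible and $T$-equivariant.

\begin{lemma}\label{lem:morita}
The action of $T$ extends uniquely to an action of $H$ for which $M_\mu$ is an
$H$-equivariant module.
\end{lemma}

\begin{proof}
Let $\widetilde H$ act on $\Hi^*\otimes\sS_\Co\otimes\C_\gamma$, using the dual
of the representation in Lemma \ref{lem:cent} on the first factor. On that
factor the weights are those of $\E_\xi$ shifted by $m\xi$. Since
$m\xi+\gamma=\mu+\rho-\rho_H$, the resulting action of $\t$ is that of
\eqref{eq:M}. Its weights lie in $\Lambda^*$, so the action descends to $H$.
Two extensions differ by a character of $H$ that is trivial on $T$, hence they
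are equal.
\end{proof}

Thus $G\times_HM_\mu$ is a Morita isomorphism $\Cl(T\Co)\simeq\Phi^*\A$, and
$\Phi_*[\Co]=[\Co,M_\mu]$.

\begin{remark}
This is the Morita isomorphism of \cite[Section 4]{Mei}. There it is defined as
the product of a twisted $\Spin_c$-structure at level $\cox$ and a
pre-quantization at level $k$. As $T$-modules, these contribute the second and
third factors in the last line of \eqref{eq:M}, relative to a trivialization of
$\A$ along $\exp\Delta$. A $T$-equivariant Morita trivialization along
$\exp\Delta$ is determined up to isomorphism by its value at $e$, so it may be
taken to be $\E_\xi$. The actions of $H$ then agree by Lemma \ref{lem:morita}.
\end{remark}

\subsection{The quantization theorem}
The product on $K_0^G(G,\A)$ is push-forward under group multiplication. Since
$\iota$ is a group homomorphism, $\iota_*$ is a ring homomorphism.

\begin{theorem}[Freed-Hopkins-Teleman, Meinrenken]\label{th:main}
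Let $k\ge0$, and let $\A\to G$ have level $k+\cox$.
\begin{enumerate}
\item[(a)] $K_1^G(G,\A)=0$, and $\iota_*\colon R(G)\to K_0^G(G,\A)$ is
surjective with kernel $I_k(G)$. Thus $K_0^G(G,\A)\cong R_k(G)$ as rings. The
classes $\iota_*\chi_\mu$, $\mu\in\Lambda_k^*$, form a $\Z$-basis.
\item[(b)] If $\xi\in\Delta$ and $\mu=k\xi\in\Lambda^*$, then the conjugacy
class $\Co$ of $\exp\xi$ satisfies $\Phi_*[\Co]=\iota_*\chi_\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Theorem \ref{th:key}, $K_1^G(G,\A)=0$ and $\sigma$ is injective. So
$\ker\iota_*=I_k(G)$, by \eqref{eq:ideal} and \eqref{eq:iota}. Weyl's character
formula and \eqref{eq:iota} give
\[ \sigma(\iota_*\chi_\mu)=\Sk(\mu+\rho). \]
For $\mu,\mu'\in\Lambda_k^*$, the coefficient of $e^{\mu'+\rho}$ in this sum is
$\delta_{\mu\mu'}$, because the elements of $\Lambda_k^*+\rho$ lie in distinct
free orbits in $F$. By Theorem \ref{th:key}, the $\iota_*\chi_\mu$ form a
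basis.

(b) Since $\sS_\Co\otimes\sS_H\cong\sS$, we have
\[ \ch(M_\mu\otimes\sS_H\otimes\sS_H^*)
=\sum_{v\in W_H}\det(v)\,e^{m\xi+\gamma+v\rho_H}
=\sum_{v\in W_H}\det(v)\,e^{v(\mu+\rho)}. \]
The second equality holds in $\Z[F]$ because $v\gamma=\gamma$ and
$v\xi-\xi\in\Lambda$. Proposition \ref{prop:restr} now gives
$\sigma(\Phi_*[\Co])=\Sk(\mu+\rho)=\sigma(\iota_*\chi_\mu)$, and $\sigma$ is
injective.
\end{proof}

\section{Computation of $K_\bullet(\sB)$}\label{sec:comp}
Let $X'\subset X$ be the union of the components labeled by $\Lambda_k^*+\rho$.
The factor $\Cl(\t)$ in \eqref{eq:sigma} only shifts degrees. So Theorem
\ref{th:key} says that the restriction map
\begin{equation}\label{eq:goal}
\sB\to C_0(X',\K)
\end{equation}
is an isomorphism in $K$-theory.

\subsection{The filtration by shells}
Fix $\eps>0$ so small that $\eps\le|\alpha|^2$ for every root $\alpha$, and
that the open balls of radius $\sqrt\eps$ around the points of
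$\Lambda_k^*+\rho$ lie in the interior of $m\Delta$. For $n\ge0$ put
\begin{align*}
X_n&=\{x\in X\mid n\eps\le|\nu(x)|^2<(n+1)\eps\},\\
\sJ_n&=\{b\in\sB\mid b(x)=0\text{ whenever }|\nu(x)|^2\ge n\eps\}.
\end{align*}
Then $0=\sJ_0\subset\sJ_1\subset\cdots$ are closed ideals of $\sB$. Their union
is dense, because for $b\ge0$ and $s>0$ the element $(b-s)_+$ has compact
support in $X$. Restriction to $X_n$ embeds $\sJ_{n+1}/\sJ_n$ in $C_0(X_n,\K)$.

\begin{proposition}\label{prop:shell}
The algebra $\sJ_{n+1}/\sJ_n$ has continuous trace, and its spectrum is
homeomorphic to $X_n/W$.
\end{proposition}

\begin{proof}
By the elementary Lemma \ref{lem:ct}, two things have to be checked. Evaluation
of $\sJ_{n+1}$ at $x\in X_n$ must be the sum of an irreducible representation
$\pi_x$ and a zero representation, and $\pi_x\cong\pi_y$ must hold exactly when
$y\in Wx$.

Let $x=[\xi,\lambda]\in X_n$ and $t=t(x)$, with centralizer $H$. Evaluation at
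$t$ maps $\sB$ onto $(\Aop_t)^H$, since an invariant section over the conjugacy
class can be extended to $G$ and averaged. By Lemma \ref{lem:cent},
\[ (\Aop_t)^H=\bigoplus_V\K\big(\Hom_{\widetilde H}(V,\Hi)\big), \]
with one non-zero summand for each irreducible $V$ with weights in
$\Lambda^*-m\xi$. Let $b_V$ be the components of $b\in\sB$. For every $y\in X$
over $t$ we have
\begin{equation}\label{eq:blocks}
b(y)\cong\bigoplus_V b_V\otimes\mathrm{id}_{V[\nu(y)]},
\end{equation}
where $V[\nu]$ is the weight space. Let $V_x$ be the irreducible representation
with extremal weight $\nu(x)$, and put $\pi_x(b)=b_{V_x}$. This is an
irreducible representation of $\sB$.

\smallskip\noindent
{\bf Step 1:} \emph{$b(x)=\pi_x(b)\oplus0$ for $b\in\sJ_{n+1}$.}
Suppose that $\nu(x)$ is a non-extremal weight of $V$, and let $\nu$ be its
dominant $W_H$-conjugate. Then $\nu+\alpha$ is a weight of $V$ for some
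positive root $\alpha$ of $H$, and
\[ |\nu+\alpha|^2\ge|\nu|^2+|\alpha|^2\ge(n+1)\eps . \]
Applying \eqref{eq:blocks} to the point $y$ over $t$ with $\nu(y)=\nu+\alpha$,
we get $b_V=0$. Hence only $V_x$ contributes to $b(x)$, and its extremal weight
space is one-dimensional.

\smallskip\noindent
{\bf Step 2:} \emph{$\pi_x$ is non-zero, hence irreducible, on the ideal
$\sJ_{n+1}$.}
Choose $b\ge0$ in $\sB$ such that $b_{V_x}$ is a non-zero projection and all
other $b_V$ vanish. The set
\[ \{y\in X\mid \|b(y)\|\ge\tfrac12,\ |\nu(y)|^2\ge(n+1)\eps\} \]
is compact and $W$-invariant. By \eqref{eq:blocks} it has no point over $t$,
since no weight of $V_x$ is longer than $\nu(x)$. Choose a continuous class
function $f$ on $G$ that vanishes on its image in $T$ and has $f(t)=1$. Then
$b'=2f\cdot(b-\frac12)_+$ lies in $\sJ_{n+1}$, and it agrees with $b$ at $t$.

\smallskip\noindent
{\bf Step 3:} \emph{For $x,y\in X_n$, we have $\pi_x\cong\pi_y$ on $\sJ_{n+1}$
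if and only if $y\in Wx$.}
The `if' part was noted after \eqref{eq:incl}. Suppose that $\pi_x\cong\pi_y$.
Class functions multiply $\sJ_{n+1}$ into itself, with
$\pi_x(fb)=f(t(x))\pi_x(b)$. So $t(x)$ and $t(y)$ are conjugate, and after
moving $y$ by $W$ we may assume that $t(y)=t$. The element $b'$ of Step 2 has
$\pi_y(b')\ne0$, which forces $V_y\cong V_x$. Therefore $\nu(y)=w\nu(x)$ for
some $w\in W_H$, and $y=wx$.
\end{proof}

\subsection{Proof of Theorem \ref{th:key}}
For $n\ge1$, the radial coordinate on $\t$ splits off a factor $[0,1)$ from
$X_n/W$. By Proposition \ref{prop:shell} and (K4), $\sJ_{n+1}/\sJ_n$ has zero
$K$-theory. By the six-term sequence and the continuity of $K$-theory, the
inclusion $\sJ_1\to\sB$ is an isomorphism in $K$-theory.

The set $X_0$ consists of one open ball for each element of $F$. Let
$X_0'=X_0\cap X'$, and consider the restriction map
\[ r\colon\sJ_1\to C_0(X_0',\K). \]
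It is surjective. Indeed, by the choice of $\eps$, an element of $C_0(X_0',\K)$
is a $T$-invariant section of $\Aop$ over $\exp(\operatorname{int}\Delta)$ that
vanishes at the boundary. The regular set of $G$ is
$G/T\times\operatorname{int}\Delta$, so this section extends to a $G$-invariant
section that vanishes on the singular set. As a function on $X$, the extension
vanishes outside $WX_0'$, so it lies in $\sJ_1$.

By Proposition \ref{prop:shell}, the kernel of $r$ has continuous trace and
spectrum $(X_0\setminus WX_0')/W$. By Section \ref{subsec:fusion}, each
component of this space is the quotient of an open ball by a non-trivial finite
reflection group. Such a quotient is homeomorphic to a closed chamber
$\R^{l-j}\times[0,\infty)^j$ with $j\ge1$. By (K4) the kernel has zero
$K$-theory, so $r$ is an isomorphism in $K$-theory.

Finally, $C_0(X_0',\K)\to C_0(X',\K)$ is an isomorphism in $K$-theory, since it
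comes from inclusions of open balls in vector spaces. Its composite with $r$ is
the restriction of \eqref{eq:goal} to $\sJ_1$. Hence \eqref{eq:goal} is an
isomorphism in $K$-theory. This proves Theorem \ref{th:key}, and completes the
proof of Theorem \ref{th:main}.\qed

\appendix

\section{A criterion for continuous trace}
The following lemma is of a standard kind; compare \cite[Chapter 10]{Dix}.

\begin{lemma}\label{lem:ct}
Let a finite group $W$ act on a second countable locally compact Hausdorff
space $Y$, and let $\sD\subset C_0(Y,\K)$ be a $C^*$-subalgebra. Suppose that
evaluation at each $y\in Y$ is the sum of an irreducible representation $\pi_y$
and a zero representation, and that $\pi_y\cong\pi_z$ if and only if $z\in Wy$.
Then $\sD$ has continuous trace, and $y\mapsto\pi_y$ is a homeomorphism from
$Y/W$ to its spectrum.
\end{lemma}

\begin{proof}
Every irreducible representation of $\sD$ occurs in the restriction of an
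irreducible representation of $C_0(Y,\K)$ \cite[2.10.2]{Dix}. So the map is
bijective. It is continuous, since the common zero set of an ideal is closed in
$Y$.

Let $Z\subset Y$ be closed and invariant, and let $y\notin Z$. To see that the
map is closed, we find an element of $\sD$ that vanishes on $Z$ but not at $y$.
Each $\pi_z$ is irreducible and acts by compact operators, so its image is a
full algebra of compact operators. Fix a rank one projection $p\in\pi_y(\sD)$.
For $z\in Z$, the representation $\pi_y$ does not factor through $\pi_z$, so it
maps $\ker\pi_z$ onto $\pi_y(\sD)$. Choose $d_z\in\sD$ with $\|d_z\|\le1$,
$d_z(z)=0$ and $d_z(y)=p$. The compact sets
$\{z'\in Z\mid\|d_z(z')\|\ge\frac12\}$ have empty intersection, hence so do
finitely many of them. The product $d$ of the corresponding elements $d_z$ has
$d(y)=p$, and has norm at most $\frac12$ on $Z$. Then $(d^*d-\frac14)_+$ is the
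required element. In particular, the spectrum is Hausdorff.

Lastly, given $y$ and $p$, take a self-adjoint $d\in\sD$ with $d(y)=p$. Let
$\varphi$ be a continuous function equal to $0$ on $(-\infty,\frac13]$ and to
$1$ on $[\frac23,\infty)$. Near $y$, $\varphi(d)$ is a norm-continuous family
of projections, and they have rank one.
\end{proof}

\section{The resolution of the fusion ring}\label{app:res}
This appendix is not used above. It condenses the filtration argument by which
\cite[Section 5]{Mei} resolves $R_k(G)$; see also \cite{KM,Dou}.

For non-empty $I\subset\{0,\ldots,l\}$, let $G_I$ be the centralizer of
$\exp\xi$, where $\xi\in\Delta$ lies on exactly the walls $i\notin I$. Let
$R_I$ be the Grothendieck group of unitary representations of $\widetilde G_I$
with weights in $\Lambda^*-k\xi$. This is the level $k$ representation group of
$G_I$. Put $R_\emptyset=R_k(G)$, and
\[ a_i(\lambda)=\la\lambda,\alpha_i^\vee\ra+m\delta_{i0},\qquad
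s_i\lambda=\lambda-a_i(\lambda)\alpha_i. \]
By \eqref{eq:rho}, $R_I$ has a basis of elements $[I,\lambda]$, indexed by the
$\lambda\in\Lambda^*$ with $a_i(\lambda)>0$ for all $i\notin I$. Here
$[I,\lambda]$ has highest weight $\lambda-\rho-k\xi$, and $[\emptyset,\lambda]$
is the class of $\chi_{\lambda-\rho}$. Extend the symbol to all weights by the
rule $[I,s_i\lambda]=-[I,\lambda]$ for $i\notin I$.

By the Borel-Weil-Bott theorem, holomorphic induction $R_I\to R_J$ for
$\emptyset\ne J\subset I$ is $[I,\lambda]\mapsto[J,\lambda]$. For $J=\emptyset$
the same formula defines the augmentation. These maps are $R(G)$-linear, since
by Weyl's formula a character $\sum n_\beta e^\beta$ sends $[I,\lambda]$ to
$\sum n_\beta[I,\lambda+\beta]$. We obtain a complex
\[ C_p=\bigoplus_{|I|=p+1}R_I,\qquad
\partial[I,\lambda]=\sum_{j=0}^p(-1)^j[I\setminus\{i_j\},\lambda], \]
where $I=\{i_0<\cdots<i_p\}$.

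\begin{proposition}
The sequence $0\to C_l\to\cdots\to C_0\to R_k(G)\to0$ is exact.
\end{proposition}

\begin{proof}
Filter by the distance from the label $\lambda$ of a basis element to a fixed
interior point of $m\Delta$. If $a_i(\lambda)<0$, then $s_i\lambda$ is strictly
closer to that point. So a symbol $[J,\lambda]$ that violates the inequalities
is either zero or, up to sign, a basis element with a closer label. The
associated graded complex is therefore a direct sum over $\lambda$. Let
$P=\{i\mid a_i(\lambda)>0\}$. The summand for $\lambda$ has as basis the sets
$I$ containing the complement of $P$, and its differential deletes elements of
$P$. The set $P$ is non-empty, because a positive linear combination of the
$a_i$ is the constant $m$. Up to signs and a shift, the summand is thus the
augmented chain complex of a simplex, which is exact. The distances form a
sequence increasing to infinity, so exactness follows by induction.
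\end{proof}

\begin{thebibliography}{99}

\bibitem{Afg} A. Afgoustidis, \emph{On the analogy between real reductive
groups and Cartan motion groups. III: A proof of the Connes-Kasparov
isomorphism}, arXiv:1602.08891.

\bibitem{AS} M. Atiyah and G. Segal, \emph{Twisted $K$-theory}, Ukr. Mat. Visn.
\textbf{1} (2004), 287--330.

\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{Dou} C. Douglas, \emph{On the structure of the fusion ideal}, Comm.
Math. Phys. \textbf{290} (2009), 335--355.

\bibitem{FHT1} D. Freed, M. Hopkins and C. Teleman, \emph{Loop groups and
twisted $K$-theory I}, J. Topol. \textbf{4} (2011), 737--798.

\bibitem{FHT2} \bysame, \emph{Loop groups and twisted $K$-theory II}, J. Amer.
Math. Soc. \textbf{26} (2013), 595--644.

\bibitem{FHT3} \bysame, \emph{Loop groups and twisted $K$-theory III}, Ann. of
Math. \textbf{174} (2011), 947--1007.

\bibitem{Hig} N. Higson, \emph{The Mackey analogy and $K$-theory}, Contemp.
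Math. \textbf{449} (2008), 149--172.

\bibitem{Jul} P. Julg, \emph{$K$-th\'eorie \'equivariante et produits
crois\'es}, C. R. Acad. Sci. Paris \textbf{292} (1981), 629--632.

\bibitem{Kas1} G. Kasparov, \emph{The operator $K$-functor and extensions of
$C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 571--636.

\bibitem{Kas2} \bysame, \emph{Equivariant $KK$-theory and the Novikov
conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{KM} N. Kitchloo and J. Morava, \emph{Thom prospectra for loopgroup
representations}, in: Elliptic cohomology, London Math. Soc. Lecture Note Ser.
342, Cambridge Univ. Press, 2007.

\bibitem{Loi} Y. Loizides, \emph{Geometric $K$-homology and the
Freed-Hopkins-Teleman theorem}, arXiv:1804.05213.

\bibitem{Mei} E. Meinrenken, \emph{On the quantization of conjugacy classes},
Enseign. Math. (2) \textbf{55} (2009), 33--75; arXiv:0707.3963.

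\bibitem{PP} M. Penington and R. Plymen, \emph{The Dirac operator and the
principal series for complex semisimple Lie groups}, J. Funct. Anal.
\textbf{53} (1983), 269--286.

\bibitem{RW} I. Raeburn and D. Williams, \emph{Morita equivalence and
continuous-trace $C^*$-algebras}, Amer. Math. Soc., 1998.

\bibitem{Tu} J.-L. Tu, \emph{Twisted $K$-theory and Poincar\'e duality}, Trans.
Amer. Math. Soc. \textbf{361} (2009), 1269--1278.

\end{thebibliography}
\end{document}
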